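\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathcal{E}}

\title{Sharp stability estimates in determination of a surface from its Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $M'$ be surfaces, orientable or not, with common boundary and with $\chi(M')\ge\chi(M)$. Let $\delta$ be the relative distance between the energy forms of their Dirichlet-to-Neumann maps, and let $L$ be the largest modulus of a non-contractible annulus in the orientable double cover of $M$. We prove that if $\delta\le e^{-C(1+L)}$, then the surfaces are diffeomorphic and the Teichm\"uller distance between them satisfies $\delta/2\le d_T\le e^{C(1+L)}\delta$, where $C$ depends only on $\chi(M)$. In the non-orientable case this raises the known stability exponent from $1/3$ to $1$. Both exponentials are necessary. The result extends to data given on a part of the boundary.
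\end{abstract}

\noindent{\bf Keywords:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, non-orientable surfaces, Lipschitz stability, Teichm\"uller distance.

\section{Introduction}

By a {\it surface} we mean a compact connected smooth Riemannian manifold $M$ of dimension two with non-empty smooth boundary $\Gamma$, which may be disconnected. Its {\it Dirichlet-to-Neumann map} (DN map) $\Lambda$ sends a function on $\Gamma$ to the normal derivative of its harmonic extension. Electric impedance tomography asks to recover $M$ from $\Lambda$. By Lassas and Uhlmann \cite{LU}, two surfaces with common boundary $(\Gamma,dl)$ have equal DN maps exactly when some conformal diffeomorphism between them fixes $\Gamma$ pointwise. Stability is therefore measured by the {\it Teichm\"uller distance}
$$d_T(M,M')=\tfrac12\inf_\beta\log K_\beta .$$
Here $\beta:M\to M'$ runs over the diffeomorphisms fixing $\Gamma$ pointwise, and the dilatation $K_\beta$ is the maximum over $M$ of the ratio of the two singular values of $d\beta$.

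For orientable surfaces of fixed topology, Belishev and Korikov \cite{BK1,BK2} proved that the determination is continuous with respect to $d_{op}=\|\Lambda'-\Lambda\|_{H^1\to L_2}$. Korikov \cite{K} extended this to non-orientable surfaces. His local estimates are $d_T\le C(\Lambda)d_{op}$ in the orientable case and $d_T\le C(\Lambda)d_{op}^{1/3}$ in the non-orientable case. In \cite{Kper} the orientable estimate is quoted with the norm of operators $H^{1/2}\to H^{-1/2}$. In all these results the dependence of the constants on the surface is left unspecified.

The topology is not stable, since a small handle or M\"obius strip barely changes $\Lambda$ \cite{ZNS}. Conversely, suppose that the DN maps of orientable surfaces of fixed genus with connected boundary converge to the DN map of a surface of lower genus. Korikov \cite{K25,K26} recently showed that the hyperbolic systoles of their Schottky doubles then tend to zero. His proof of the general case uses compactness and gives no rate.

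We prove one estimate that strengthens all these stability results. DN maps are compared through their energy forms:
$$\delta(\Lambda,\Lambda')=\sup_{f\ne{\rm const}}\Big|\log\frac{(\Lambda'f,f)}{(\Lambda f,f)}\Big| .$$
The form $(\Lambda f,f)$ is equivalent to the squared norm of $H^{1/2}(\Gamma)/\mathbb R$. So near a fixed $\Lambda$ the distance $\delta$ is comparable with $\|\Lambda'-\Lambda\|_{H^{1/2}\to H^{-1/2}}$. By symmetry and interpolation, this norm is at most a constant times $d_{op}$.

The annulus $1<|z|<e^T$ is said to have modulus $T$. Let $L=L(M)$ be the supremum of the moduli of non-contractible annuli in the orientable double cover of $M$; for a disc, $L=0$.

\begin{theorem}\label{main}
For every integer $m\le1$ there is a constant $C=C(m)$ with the following property. Let $M$ and $M'$ be surfaces with common boundary and with Euler characteristics $\chi(M')\ge\chi(M)=m$. If $\delta=\delta(\Lambda,\Lambda')\le e^{-C(1+L(M))}$, then there is a diffeomorphism $M\to M'$ fixing $\Gamma$ pointwise, and
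\begin{equation}\label{est}
\tfrac12\,\delta\le d_T(M,M')\le e^{C(1+L(M))}\,\delta .
\end{equation}
\end{theorem}

Nothing is assumed about the orientability of either surface or about the geometry of $M'$. The constants involve no smoothness bounds.

\begin{cor}
{\rm a)} For any surface $M$, and any $M'$ with $\chi(M')\ge\chi(M)$ and $\Lambda'$ close to $\Lambda$, the distance $d_T(M,M')$ is comparable with $\|\Lambda'-\Lambda\|_{H^{1/2}\to H^{-1/2}}$. In particular, $d_T\le C(\Lambda)d_{op}$.

{\rm b)} If $\chi(M')>\chi(M)$, then $\delta>e^{-C(1+L(M))}$. In the setting of {\rm\cite{K26}}, the systole of the double of $M$ is thus at most $C/\log(1/\delta)$ for small $\delta$, with $C$ depending only on the genus.
\end{cor}

The last assertion holds because the systole is at most $2\pi^2/L$, by the Schwarz lemma.

Section \ref{sharp} shows that both exponentials in Theorem \ref{main} are needed. It also shows that neither hypothesis can be dropped, and that the two-sided estimate fails for $d_{op}$. We do not track the dependence of $C$ on $m$.

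From \cite{BK1,BK2,K} we take the general plan: embed the covers of both surfaces, project one image onto the other, and correct the map near the boundary. The non-linear equation responsible for the exponent $1/3$ is avoided by working with the differentials $\partial u$ of harmonic functions. Their ratios were used for reconstruction by Henkin and Michel \cite{HM}. The correction near the boundary rests on a kernel estimate of Grunsky type. For the disc, the links between such kernels, energy forms and quasiconformal extension are classical \cite{AW,NS}; see \cite{RSS} for genus zero. The last step is a Whitney extension of a near-similarity, in the spirit of \cite{V}.

\section{Preliminaries}

\paragraph{Orientable double cover.}
A {\it pair} $(X,\tau)$ is a compact bordered Riemann surface $X$ with an anticonformal involution $\tau$ such that $X/\tau$ is connected. We allow $X$ to have two components and $\tau$ to have fixed points. A function $u$ is {\it even} if $u\circ\tau=u$. For a function $\varphi$ on $\partial X$, let $Q(\varphi)$ be the Dirichlet integral of its harmonic extension. Define $L=L(X)$ by the annuli in $X$.

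The orientable double cover of $M$ is a pair, and its even functions are the functions on $M$. Its oriented boundary consists of the points of $\Gamma$ equipped with a tangent direction, so it is the same for $M$ and $M'$. We shall prove the following statement.

\begin{theorem}\label{sym}
Let $(X,\tau)$ and $(X',\tau)$ be pairs with common oriented boundary, on which the involutions agree, and let $\chi(X')\ge\chi(X)$. Suppose that
\begin{equation}\label{QQ}
e^{-\delta}Q(\varphi)\le Q'(\varphi)\le e^{\delta}Q(\varphi)\quad\text{for all even }\varphi,
\end{equation}
where $0<\delta\le e^{-C(1+L)}$ and $C=C(\chi(X))$ is sufficiently large. Then there is a diffeomorphism $F:X\to X'$ that fixes $\partial X$ pointwise, commutes with $\tau$, and satisfies $\log K_F\le e^{C(1+L)}\delta$.
\end{theorem}

Such an $F$ descends to $M$, which gives the upper bound in (\ref{est}). The lower bound follows from the Dirichlet principle, because $\beta$ changes Dirichlet integrals by a factor between $1/K_\beta$ and $K_\beta$.

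\paragraph{Constants.}
Primes mark the objects associated with $X'$; derivatives are written as $f_z$. The positive constants $C,c$ depend only on $\chi(X)$, and {\it bounded} means bounded by such a $C$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le e^{C(1+L)}B$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Thus $r\gtrsim1$ means $r\ge e^{-C(1+L)}$. A quantity is {\it small} if it is at most $e^{-C(1+L)}$ with $C$ sufficiently large. We always assume that $\delta$ is small.

\paragraph{Closed surfaces.}
We use the circle domain theorem of Koebe, Haas and Maskit \cite{Haas,Mas}, \cite[Theorem 0.2]{HS}. It states that the interior of a connected compact bordered Riemann surface is conformally the complement of finitely many disjoint closed round discs in a closed surface of constant curvature. Moreover, every conformal map between two such complements extends conformally to the closed surfaces.

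Thus $X=S\setminus Z$, where $S$ is closed and $Z$ is the union of a bounded number of open round discs. The involution $\tau$ extends to $S$. Each component of $S$ is hyperbolic, a flat torus of unit area, or a unit sphere, and we take the metric to be $\tau$-invariant. On a sphere we also require that one disc of $Z$ be a hemisphere, or that two discs have antipodal centres. The second normalization is available when $\tau$ interchanges two discs on that sphere, and the first is available otherwise.

Glue $Z$ to $X'$ along $\partial X'=\partial X$. By smooth conformal welding we obtain a closed Riemann surface $S'=X'\cup Z$ with an involution $\tau$. Both pieces are embedded in it conformally, and smoothly up to the boundary. Note that $\chi(S')\ge\chi(S)$.

Let $\rho(q)$ be the minimum of $1$ and the injectivity radius of $S$ at $q$. Put $[p,q]=\min(1,\dist(p,q))$, so that $[p,q]=1$ for points of different components.

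\begin{lemma}\label{geom}
{\rm a)} We have $\rho\ge c/(1+L)$ and $\int_S\rho^{-2}\le C(1+L)$.

{\rm b)} If $p\in\overline Z$ and $r\le1$, then $B(p,r)\cap Z$ contains a ball of radius $\gtrsim r$.
\end{lemma}
\begin{proof}
a) For spheres this is clear. On the other components let $\gamma$ be a shortest closed geodesic and $\ell$ its length. We may assume $\ell\le c$.

In the hyperbolic case the discs of $Z$ have bounded radii, since the area is bounded. By the collar lemma \cite[Ch.~4]{Bu}, the injectivity radius within bounded distance of $\gamma$ is at most $C\ell$. So the discs meeting the $1$-neighbourhood of $\gamma$ have radii at most $C\ell$. Hence some band of width $c$ parallel to $\gamma$ avoids $Z$, and $L\ge c/\ell$. There is a bounded number of collars, and each contributes at most $C/\ell$ to the integral. The rest of $S$ contributes at most $C$.

A torus is a cylinder of height $1/\ell$ with its ends identified, and the discs have radii at most $\ell/2$. The same argument gives $L\ge c/\ell^2$, while the integral is at most $C/\ell^2$.

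b) By a), we may assume $r\le\rho(p)/2$. Suppose that all discs of $Z$ meeting $B(p,r/2)$ have radii less than $\epsilon r$. Their number is bounded, so some annulus centred at $p$, lying between the radii $2\epsilon r$ and $r/2$, avoids $Z$ and has modulus at least $c\log(1/\epsilon)-C$. Its inner side contains a disc of $Z$. By the normalization on spheres, its outer side is not a disc contained in $X$. So the annulus is non-contractible in $X$, and $\epsilon\gtrsim1$. Thus a disc of radius $\gtrsim r$ meets $B(p,r/2)$, which proves b).
\end{proof}

\paragraph{Green function.}
For $a\in S$, let $G_a$ have the singularity $\log\dist(a,\cdot)$ at $a$ and constant Laplacian on the rest of the component of $a$. On the other component, if there is one, put $G_a=0$.

\begin{lemma}\label{green}
With a suitable additive constant, $|G_a-\log[a,\cdot]|\le C(1+L)$.
\end{lemma}
\begin{proof}
We work on the component of $a$. Put $B_q=B(q,\rho(q)/2)$. The function $\rho$ is $1$-Lipschitz. So by Lemma \ref{geom} there is a cover by at most $C(1+L)$ balls $B_q$, with bounded overlap, whose concentric halves still cover. Apply the Poincar\'e inequality along chains of these balls, and then the Cauchy inequality. For every $v$ of mean zero and every $q$ we get
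\begin{equation}\label{poinc}
\frac1{|B_q|}\int_{B_q}|v|\le C\sqrt{1+L}\,\|dv\|_{L_2}.
\end{equation}
Let $v$ be $G_a$ minus the function $\log(\dist(a,\cdot)/\rho(a))$ smoothly cut off to $B_a$, normalized to have mean zero. Then $|\Delta v|\le C+C\rho(a)^{-2}1_{B_a}$. By (\ref{poinc}),
$$\|dv\|^2=-\int v\Delta v\le C\sqrt{1+L}\,\|dv\|.$$
Using (\ref{poinc}) again, the mean of $|v|$ over each $B_q$ is at most $C(1+L)$. Since $\rho^2|\Delta v|\le C$, the interior estimate gives $|v|\le C(1+L)$. Finally, $\log(1/\rho)\le C(1+L)$.
\end{proof}

\paragraph{Outline of the proof.}
Section \ref{diff} transfers meromorphic differentials from $S$ to $S'$ by a linear map. Section \ref{emb} compares the resulting projective embeddings and obtains a near-conformal diffeomorphism $S'\to S$. Section \ref{constr} corrects its inverse so that it becomes the identity on $Z$.

\section{Connection between spaces of differentials}\label{diff}

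\begin{lemma}\label{transfer}
Let $u$ be an even complex function on $S$, harmonic outside a finite subset of $Z$. Then there is an even function $u'$ on $S'$, unique up to a constant, which is harmonic outside the same set and such that $u'-u$ is harmonic in $Z$. It satisfies
$$\|d(u'-u)\|_{L_2(Z)}\le2\delta\,\|du\|_{L_2(X)}.$$
\end{lemma}
\begin{proof}
Let $\varphi=u|_{\partial X}$, and let $H$ be the energy form of harmonic extension into $Z$. By the Riesz theorem there is an even $\zeta\in H^{1/2}(\partial X)$ with
$$(Q'+H)(\zeta,\xi)=(Q-Q')(\varphi,\xi)\quad\text{for all even }\xi.$$
On $X'$ let $u'$ be the harmonic extension of $\varphi+\zeta$. On $Z$ let it be $u$ plus the harmonic extension of $\zeta$. The displayed identity says that the normal derivatives match on $\partial X'$ when tested on even functions. For odd test functions this holds by symmetry. So $u'$ is harmonic across $\partial X'$. Taking $\xi=\zeta$ and using (\ref{QQ}), we get
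$$Q'(\zeta)+H(\zeta)\le(e^\delta-1)e^{\delta/2}Q(\varphi)^{1/2}Q'(\zeta)^{1/2}.$$
Hence $H(\zeta)\le4\delta^2Q(\varphi)$. Uniqueness holds because $S'/\tau$ is closed and connected.
\end{proof}

For even $u$ we have $du=\partial u+\tau^*\partial u$. So the rule $\iota(\partial u):=\partial u'$ defines a complex linear map, and it commutes with the conjugation $\alpha\mapsto\overline{\tau^*\alpha}$. If $w$ is meromorphic on $S$ with poles in $Z$, then $dw=\partial(w+w\circ\tau)$. Thus $\iota(dw)$ is defined, and it is a meromorphic differential on $S'$ with the same principal parts as $dw$.

By Lemma \ref{geom} there is a ball $B(o,2r_*)\subset Z$, with $r_*\gtrsim1$, that is disjoint from its image under $\tau$. (If $\tau$ preserves a disc of $Z$, it acts there as a reflection, and we take the ball on one side of the axis.) Put $D=B(o,r_*)\cup B(\tau o,r_*)$. This set meets every component of $S$ and of $S'$.

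Fix a sufficiently large bounded integer $n$. Let $V$ be the space of differentials $dw$, where $w$ is meromorphic on $S$ with poles only at $o$ and $\tau o$, of order at most $n$. Let $\mathcal L$ be the canonical bundle of $S$ twisted by $(n+1)(o+\tau o)$, and define $\mathcal L'$ on $S'$ in the same way. The elements of $V$ are holomorphic sections of $\mathcal L$, and those of $\iota V$ are holomorphic sections of $\mathcal L'$. The hypothesis on the Euler characteristics is used only through the inequality
\begin{equation}\label{deg}
\deg\mathcal L'=2(n+1)-\chi(S')\le2(n+1)-\chi(S)=\deg\mathcal L=:N.
\end{equation}
For a section $\sigma$ of $\mathcal L^j$, regarded as a $j$-differential, put
$$|\sigma|_*(q)=|\sigma(q)|\,([q,o][q,\tau o])^{j(n+1)}.$$
Give $V$ the $L_2$-norm $\|\alpha\|$ of $|\alpha|_*$. The dimension of $V$ is bounded, and the conjugation is an isometry. By the Cauchy estimates, the coefficient of $\alpha$ as a section of $\mathcal L$ is $O(\|\alpha\|)$ in coordinate discs of radius $\gtrsim1$, together with any bounded number of derivatives. Lemma \ref{transfer} gives
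\begin{equation}\label{point}
|\iota\alpha-\alpha|_*(q)\lesssim\frac{\delta\|\alpha\|}{\dist(q,X)},\qquad q\in Z,\ \alpha\in V.
\end{equation}

\begin{lemma}\label{remez}
Let $j$ be bounded and let $\sigma$ be a holomorphic section of $\mathcal L^j$. On any component of $S$ where $\sigma\not\equiv0$,
$$|\sigma|_*(q)\asymp\sup|\sigma|_*\cdot\prod_a[q,a],$$
where $a$ runs over the zeros of $\sigma$ with multiplicity. Moreover, $\sup|\sigma|_*\lesssim\sup_D|\sigma|_*$ on each component.
\end{lemma}
\begin{proof}
The function $\log|\sigma|-\sum_aG_a+j(n+1)(G_o+G_{\tau o})$ is smooth and has constant Laplacian, so it is constant. By Lemma \ref{green}, $|\sigma|_*$ is $\asymp$ a constant times the product. The number of zeros is bounded, so the product is $\gtrsim1$ at some point of $D$.
\end{proof}

\begin{lemma}\label{separate}
For distinct $p,q\in S$ there is $\alpha\in V$ with $\|\alpha\|\lesssim1$, $|\alpha|_*(p)=0$ and $|\alpha|_*(q)\gtrsim[p,q]$.
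\end{lemma}
\begin{proof}
Take a coordinate disc $|z|<R$, $R\gtrsim1$, with $|z(q)|<R/5$. We choose it either centred at one of $o,\tau o$ and at distance $\gtrsim1$ from the other (then put $j=n+1$), or at distance $\gtrsim1$ from both (then put $j=0$). Let $\kappa$ be a cutoff function supported in the disc and equal to $1$ for $|z|\le R/4$. We arrange that $|d\kappa|\lesssim1$ and that the support of $d\kappa$ is at distance $\gtrsim1$ from $p$. Let $\Phi$ be a primitive of $(z-z(p))z^{-j}dz$ if $\kappa(p)=1$, and of $z^{-j}dz$ otherwise.

We use the Kodaira--H\"ormander estimate \cite[Ch.~VIII]{Dem}. If the curvature of a Hermitian line bundle on a closed Riemann surface exceeds that of the canonical bundle by $c$ everywhere, then $\bar\partial v=\omega$ has a solution with $\|v\|_{L_2}\le C\|\omega\|_{L_2}$. On the component of $q$, take the bundle of the divisor $\mathfrak d=no+n\tau o-2p-2q$ with the norm $|v|\exp\sum_a\mathfrak d(a)G_a$. Its curvature is constant and, for large $n$, satisfies this condition.

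Solve $\bar\partial v=\Phi\bar\partial\kappa$ in this bundle, and put $v=0$ on the other component. Then $\alpha=d(\kappa\Phi-v)$ belongs to $V$, and $\|\alpha\|\lesssim1$ by Lemma \ref{green}. As a section of $\mathcal L$, the differential $dv$ vanishes at $p$ and $q$. So at these points $\alpha$ agrees with $d(\kappa\Phi)$.
\end{proof}

\section{Closeness of embeddings}\label{emb}

By Lemma \ref{separate}, evaluation at any point of $S$ is a functional on $V$ of norm $\asymp1$. The evaluations define a holomorphic embedding $\E:S\to\mathbb P(V^*)$. Its derivatives of bounded order are $O(1)$, and in the Fubini--Study metric
\begin{equation}\label{bilip}
\dist(\E(p),\E(q))\gtrsim[p,q].
\end{equation}
For $q'\in S'$ let $\E'(q')$ be the class of the functional $\alpha\mapsto\iota\alpha(q')$. We show below that this functional is never zero.

\begin{prop}\label{interior}
There are a diffeomorphism $\Theta:S'\to S$ commuting with $\tau$ and a number $r\gtrsim1$ with the following properties.

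{\rm a)} For each $p\in S$ there is a holomorphic embedding $\psi_p:B(p,r)\to S'$ such that $\Theta\circ\psi_p=\id+O(\delta)$ in $C^2$. In particular, $K_\Theta=1+O(\delta)$.

{\rm b)} If $q\in Z$ and $\delta/\dist(q,X)$ is small, then $\dist(\Theta(q),q)\lesssim\delta/\dist(q,X)$.
\end{prop}

\begin{proof}
We use the following fact, obtained by comparing measures on the unit sphere. Given a bounded number of functionals $l_i$ on a Hermitian space of bounded dimension, there is a unit vector $\alpha$ with $|l_i(\alpha)|\ge c\|l_i\|$ for all $i$.

{\it Step 1: choice of a plane projection.} Fix $p\in S$. By this fact and Lemma \ref{separate}, there is a unit $\alpha_1\in V$ that vanishes at $p$, has derivative $\gtrsim1$ there, and has supremum $\gtrsim1$ on each component. Let $p_1=p,p_2,\dots,p_N$ be its zeros. Then $[p,p_j]\gtrsim1$ for $j\ge2$. Choose a unit $\alpha_0$ with $|\alpha_0|_*(p_j)\gtrsim1$ for all $j$. We have
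\begin{equation}\label{nobase}
|\alpha_0|_*+|\alpha_1|_*\gtrsim1\quad\text{on }S.
\end{equation}
Indeed, near the $p_j$ this follows from the derivative bounds, and elsewhere from Lemma \ref{remez}. So $x=\alpha_1/\alpha_0$ is a map of degree $N$ onto the Riemann sphere. It is non-constant on each component, its Lipschitz constant is $O(1)$, and $|dx(p)|\gtrsim1$.

The number of critical values of $x$ is bounded. Choose $s_0,\dots,s_N$ in the unit disc, at distance at least $c$ from each other and from the critical values. A ball of radius $\gtrsim1$ about a point of $x^{-1}(s_i)$ lies in a single sheet over the disc $|s-s_i|<c$. So the $N$ points of this fibre are at mutual distances $\gtrsim1$.

By Lemma \ref{separate} we can now choose a unit $\alpha_2$ such that $y=\alpha_2/\alpha_0$ has two properties:
\begin{itemize}
\item its values on each fibre $x^{-1}(s_i)$ are at mutual distances $\gtrsim1$;
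\item $|y(p)-y(p_j)|\gtrsim1$ for $j\ge2$.
\end{itemize}
These properties persist when $\alpha_2$ is replaced by $\alpha_2+\alpha$ with $\|\alpha\|\le\epsilon$, for some $\epsilon\gtrsim1$. Since $|y|\lesssim1+|x|$, the product
$$P(s,t)=\prod_{x(q)=s}(t-y(q))$$
is a polynomial of total degree $N$ with coefficients $O(1)$.

{\it Step 2: comparison of the plane curves.} By (\ref{nobase}), any combination of $\alpha_0,\alpha_1$ with a unit vector of coefficients has supremum $\gtrsim1$ on each component of $S$. By Lemma \ref{remez} the same holds on each ball of $D$. So by (\ref{point}), $\iota\alpha_0$ and $\iota\alpha_1$ are linearly independent on each component of $S'$. Put $x'=\iota\alpha_1/\iota\alpha_0$ and $y'=\iota\alpha_2/\iota\alpha_0$.

The image of $S'$ under $(\iota\alpha_0:\iota\alpha_1:\iota\alpha_2)$, counted with multiplicity, is a plane algebraic curve. By (\ref{deg}) its degree is at most $N$, and equality forces the three sections to have no common zero. Let $P'(s,t)=0$ be its equation, normalized so that the largest coefficient has modulus $1$.

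Consider the section $\sigma=\alpha_0^NP'(x,y)$ of $\mathcal L^N$. It is a homogeneous polynomial in $\alpha_0,\alpha_1,\alpha_2$, and this polynomial vanishes on $\iota\alpha_0,\iota\alpha_1,\iota\alpha_2$. So $|\sigma|_*\lesssim\delta$ on $D$ by (\ref{point}), and hence on all of $S$ by Lemma \ref{remez}. In particular, $P'(s_i,y(q))=O(\delta)$ for $q\in x^{-1}(s_i)$.

Let $c_0$ be the coefficient of $t^N$ in $P'$. The polynomial $P'-c_0P$ has degree less than $N$ in $t$ and at most $N$ in $s$. Lagrange interpolation, first in $t$ and then in $s$, shows that its coefficients are $O(\delta)$. The normalization of $P'$ now gives $|c_0|\gtrsim1$. So the curve has degree $N$ and misses the point $(0:0:1)$. Therefore $\iota\alpha_0$ and $\iota\alpha_1$ have no common zero, $\E'$ is defined everywhere, and
\begin{equation}\label{poly}
\prod_{x'(q')=s}(t-y'(q'))=P'(s,t)/c_0=P(s,t)+O(\delta)
\end{equation}
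coefficient by coefficient.

{\it Step 3: the maps $\psi_p$.} There are $r_1,r_2\gtrsim1$ such that, for $|s|<r_1$, the following holds. The inverse branch $p(s)$ of $x$ through $p$ is defined, the root $y(p(s))$ of $P(s,\cdot)$ is within $r_2/2$ of $y(p)$, and the other roots are at distance at least $2r_2$ from $y(p)$. By (\ref{poly}) and Rouch\'e's theorem, exactly one point $p'(s)\in S'$, counted with multiplicity, satisfies
$$x'(p'(s))=s,\qquad|y'(p'(s))-y(p)|<r_2 .$$
This point depends holomorphically on $s$, and $y'(p'(s))=y(p(s))+O(\delta)$. Put $\psi_p(q)=p'(x(q))$ on a ball $B(p,r)$ with $r\gtrsim1$.

The same conclusions hold with $\alpha_2+\alpha$ in place of $\alpha_2$, for $\|\alpha\|\le\epsilon$. The selected point lies in the finite fibre of $x'$ and depends continuously on $\alpha$, so it does not change. Subtracting the two estimates gives
$$(\iota\alpha/\iota\alpha_0)\circ\psi_p=\alpha/\alpha_0+O(\delta\|\alpha\|),\qquad\alpha\in V.$$
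Thus $\E'\circ\psi_p=\E+O(\delta)$. After we decrease $r$, the Cauchy estimates give the same in $C^2$. The uniqueness of $p'(s)$ also yields $r_3\gtrsim1$ such that
\begin{equation}\label{unique}
\dist(\E'(q'),\E(p))<r_3\ \Longrightarrow\ q'\in\psi_p(B(p,r)).
\end{equation}

{\it Step 4: the map $\Theta$.} By (\ref{bilip}) and the derivative bounds for $\E$, the nearest point projection $\Pi$ onto $\E(S)$ is defined in a neighbourhood of radius $\gtrsim1$. The first three derivatives of $\E^{-1}\circ\Pi$ are $O(1)$ there.

Consider the open set of those $q'$ for which $\dist(\E'(q'),\E(S))<r_3$. By (\ref{unique}) this distance is $O(\delta)$ on the set, so the set is also closed. By (\ref{point}) it contains $D$. Hence it is all of $S'$, and we may put
$$\Theta=\E^{-1}\circ\Pi\circ\E'.$$
Property a) follows from Step 3, and b) follows from (\ref{point}).

By (\ref{unique}), all preimages of $p$ under $\Theta$ lie in $\psi_p(B(p,r))$. By a), there is exactly one of them, and $d\Theta$ is invertible there. So $\Theta$ is a diffeomorphism. Finally, the conjugation of $V$ induces an isometry of $\mathbb P(V^*)$ that corresponds to $\tau$ under both $\E$ and $\E'$. So $\Theta$ commutes with $\tau$.
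\end{proof}

\section{Constructing the near-conformal diffeomorphism}\label{constr}

The map $\Theta^{-1}$ need not take $X$ to $X'$, and estimate b) of Proposition \ref{interior} deteriorates near $\partial X$. We now study the inclusion $Z\subset S'$ at all scales.

A {\it chart} at $p\in S$ consists of two objects. The first is a holomorphic coordinate $z$ on a disc $|z|<4R$, $R\gtrsim1$, with $z(p)=0$ and with metric $|dz|^2/(1+\mathsf K|z|^2/4)^2$, where $\mathsf K$ is the curvature. The second is a holomorphic embedding $\psi$ of this disc into $S'$ with $\Theta\circ\psi=\id+O(\delta)$ in $C^2$. Charts exist at every point, and conjugating a chart by $\tau$ gives a chart. We identify points of $S$ with their coordinates.

\subsection{Comparison of the dipole kernels}

Fix a chart. Let $\kappa$ be a cutoff function equal to $1$ for $|z|\le2R$ and supported in $|z|<3R$.

\begin{lemma}\label{kernel}
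For $|a|<R$ there is an even harmonic function $u_a$ on $S$ whose only singularities are $1/(z-a)$ at $a$ and its image under $\tau$. There is a similar function $u'_a$ on $S'$, with the singularity $1/(\psi^{-1}-a)$ at $\psi(a)$. For $|z|<R$,
$$\partial u_a=-k(a,z)\,dz,\qquad\psi^*\partial u'_a=-k'(a,z)\,dz,$$
$$k=(z-a)^{-2}+b,\qquad k'=(z-a)^{-2}+b',$$
where $b,b'$ are holomorphic in $(a,z)$, $b=O(1)$ and $b'-b=O(\delta)$. The form $\gamma_a=\partial u_a-\partial(\kappa/(z-a))$ and its analogue $\gamma'_a$ on $S'$ have $L_2$-norms $O(1)$.
\end{lemma}
\begin{proof}
Put $\omega_a=\bar\partial\kappa/(z-a)$. Let $dy_a$ be the orthogonal projection of $2\omega_a$ onto the exact forms in $L_2(S)$. Then $\omega_a-\bar\partial y_a$ is orthogonal to all forms $\bar\partial\xi$, hence closed. So $v_a=\kappa/(z-a)-y_a$ is harmonic outside $a$. Put $u_a=v_a+v_a\circ\tau$. Then
$$\gamma_a=-\partial y_a+\tau^*(\omega_a-\bar\partial y_a).$$
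This form depends holomorphically on $a$, has norm $O(1)$, and is holomorphic for $|z|<2R$.

Repeat the construction on $S'$ with the form $(\psi^{-1})^*\omega_a$, and carry everything to $S$ by $\Theta$. The space of exact forms and the involution are preserved. The form $\omega_a$, the inner product and the decomposition into types change by $O(\delta)$. So $(\Theta^{-1})^*\gamma'_a-\gamma_a=O(\delta)$ in $L_2(S)$.

Since $\Theta\circ\psi=\id+O(\delta)$ in $C^1$, it follows that $\psi^*\gamma'_a-\gamma_a=O(\delta)$ in $L_2$ on the disc $|z|<3R/2$. Both forms are holomorphic there, which gives the pointwise bounds.
\end{proof}

Choose $R_1\gtrsim1$ so that $|(z-a)^2b|$ and $|(z-a)^2b'|$ are at most $1/2$ for $|a|,|z|<2R_1\le R$. For $|a|,|z|<R_1$ we then have
$$\partial_a\log k=\frac2{z-a}+h(a,z),\qquad\partial_a\log k'=\frac2{z-a}+h'(a,z),$$
where $h$ and its gradient are $O(1)$, and $h'-h=O(\delta)$.

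\subsection{Estimates in a zone near the boundary}

Let the chart be centred at $p\in\overline Z$. If a point $w\in Z$, regarded as a point of $S'$, lies in $\psi(\{|z|<R_1\})$, we say that $f(w)=\psi^{-1}(w)$ is {\it defined}. The function $f$ is holomorphic and injective on an open subset of $Z$. We write $\lambda=f_z(a)$ and $\mu=f_{zz}(a)/f_z(a)$.

For $a\in Z$, the form $\iota\partial u_a-\partial u_a$ is holomorphic in $Z$ and depends holomorphically on $a$. By Lemmas \ref{transfer} and \ref{kernel},
\begin{equation}\label{dipole}
\|\iota\partial u_a-\partial u_a\|_{L_2(Z)}\lesssim\delta/\dist(a,X).
\end{equation}
If $f(a)$ is defined, comparison of the singularities gives $\iota\partial u_a=\lambda\,\partial u'_{f(a)}$.

Let $r$ be small, and let $a,w$ satisfy $|a|,|w|\le2r$ and lie at distance $\gtrsim r$ from $X$. Then $|k(a,w)|\gtrsim r^{-2}$. So by (\ref{dipole}), the ratio $\iota\partial u_a/\partial u_a$ at $w$ is $1+O(\delta)$. This remains true when $a$ varies in a disc of radius $\gtrsim r$, so the logarithmic derivative of the ratio in $a$ is $O(\delta/r)$. If $f(a)$ and $f(w)$ are defined, this means that
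$$\mu+\frac{2\lambda}{f(w)-f(a)}+\lambda h'(f(a),f(w))=\frac2{w-a}+h(a,w)+O(\delta/r).$$
Equivalently, with $J=\lambda h'(f(a),f(w))-h(a,w)$,
\begin{equation}\label{key}
f(w)-f(a)=\frac{\lambda(w-a)}{1-\frac12(w-a)\big(\mu+J+O(\delta/r)\big)} .
\end{equation}

By Lemma \ref{geom} we can fix $\theta\gtrsim1$ with the following property. For $q\in\overline Z$ and $r\le1$, the ball $B(q,r/100)$ contains a ball of radius $\theta r$ at distance at least $2\theta r$ from $X$. Put
$$Z(r)=\{w:\ |w|\le r,\ \dist(w,X)\ge\theta r\}.$$

\begin{lemma}\label{affine}
There is $r_0\gtrsim1$ such that, for every chart at a point of $\overline Z$ and every $r\le r_0$, the function $f$ is defined on $Z(r)$, and there is an affine map $A(z)=A(0)+\lambda z$, $\lambda\ne0$, with
$$|A(z)-z|\lesssim\delta\quad(|z|\le r),\qquad|f-A|\lesssim\delta|\lambda|r\quad\text{on }Z(r).$$
\end{lemma}
\begin{proof}
It suffices to treat $r_k=2^{-k}r_0$, since $r_0$ may be decreased by any factor up to $2$. Choose $a_k\in Z(r_k)$, and let $\lambda_k,\mu_k$ be the values of $\lambda,\mu$ at $a_k$. The small parameters $r_0$ and $\eta$ will be fixed at the end. Until then, the implied constants do not depend on $r_0$, $\eta$ or $k$.

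We prove by induction that $f(a_k)$ is defined, that $r_k|\mu_k|\le\eta$, and that for $k\ge1$
\begin{equation}\label{step}
\begin{gathered}
|\lambda_k/\lambda_{k-1}-1|\le3\eta,\\
|f(a_k)-f(a_{k-1})-\lambda_{k-1}(a_k-a_{k-1})|\le3\eta|\lambda_{k-1}|r_{k-1}.
\end{gathered}
\end{equation}
By Proposition \ref{interior}, $f=\id+O(\delta/r_0)$ in a disc of radius $\gtrsim r_0$ about $a_0$. Hence
$$r_0|\mu_0|+|\lambda_0-1|+|f(a_0)-a_0|/r_0\le\eta,$$
provided that $\eta\ge e^{C(1+L)}\delta/r_0^2$. This starts the induction.

Suppose that the claim holds up to $k$, and omit the index $k$. By (\ref{step}), $|\lambda_j-1|\le C\eta2^{j/2}$ for $j\le k$. Summing a geometric series, we obtain
\begin{equation}\label{sum}
r|\lambda|\le Cr_0,\qquad r|\lambda-1|+|f(a)-a|\le C\eta r_0 .
\end{equation}
Let $U$ be a disc of radius $\theta r/8$ centred at a point of $Z(r)\cup Z(r/2)$.

We first show that $f$ is defined on $U$. By (\ref{dipole}), the $L_2$-norm of $\lambda\,\partial u'_{f(a)}$ over $U$ is $\gtrsim1/r$. By Lemma \ref{kernel}, its norm outside $\psi(\{|z|<R_1\})$ is $O(|\lambda|)=O(r_0/r)$. So for small $r_0$ the function $f$ is defined at some point of $U$.

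At every such point $w$ we have $r|J|\lesssim r(1+|\lambda|)\lesssim r_0$. For small $r_0$ and $\eta$, formula (\ref{key}) then gives $|f(w)-f(a)|\le2|\lambda||w-a|$. Hence $|f(w)|\le Cr_0<R_1/2$. The set of these points is therefore closed in $U$ as well as open, so it is all of $U$.

Next we improve the bound on $J$. By (\ref{key}) and (\ref{sum}),
$$|f(w)-w|\lesssim r_0(\eta+\delta+r|J|).$$
The bounds on $h$ and $h'-h$ give
$$|J|\lesssim|\lambda|\delta+|\lambda-1|+|f(a)-a|+|f(w)-w|.$$
Combining the two estimates and absorbing the term with $J$, we get $r|J|\lesssim r_0(\delta+\eta)$. So on $U$,
\begin{equation}\label{mob}
f(w)=f(a)+\frac{\lambda(w-a)}{1-\frac12\mu(w-a)}+O\big((\delta+r_0\eta)|\lambda|r\big).
\end{equation}

Take $U$ centred at $a_{k+1}$ and differentiate (\ref{mob}), using the Cauchy estimates. With $\xi=\frac12\mu(a_{k+1}-a)$, so that $|\xi|\le3\eta/4$, we obtain
$$\frac{\lambda_{k+1}}{\lambda}=\frac1{(1-\xi)^2}+O(\delta+r_0\eta),\qquad
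r_{k+1}\mu_{k+1}=\frac{r\mu}{2(1-\xi)}+O(\delta+r_0\eta).$$
Now fix $r_0\gtrsim1$ so small that the preceding requirements hold and all the terms $O(r_0\eta)$ are at most $\eta/8$. Then put $\eta=e^{C(1+L)}\delta/r_0^2$, with $C$ so large that all the terms $O(\delta)$ are at most $\eta/8$. Since $\delta$ is small, so is $\eta$. The last two displays give $r_{k+1}|\mu_{k+1}|\le\eta$ and (\ref{step}) for $k+1$. This completes the induction.

Finally, $\eta\lesssim\delta$. By (\ref{sum}) and (\ref{mob}), the map $A(z)=f(a_k)+\lambda_k(z-a_k)$ has the required properties.
\end{proof}

\subsection{Global construction and completing the proof of Theorem \ref{sym}}

For $q\in\operatorname{int}X$ put $t(q)=\min(\dist(q,Z),r_0/100)$. Take a Whitney cover of $\operatorname{int}X$ by balls $B_j=B(q_j,t_j/10)$, $t_j=t(q_j)$, with bounded overlap. Take a subordinate partition of unity $\kappa_j$ with $|d\kappa_j|\le C/t_j$. We assign to each ball a map $m_j$ into $S'$.
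\begin{itemize}
\item If $t_j=r_0/100$, put $m_j=\psi_{q_j}$ and $\lambda_j=1$.
\item Otherwise take a chart $(z_j,\psi_j)$ at a point $p_j\in\overline Z$ nearest to $q_j$. Apply Lemma \ref{affine} with $r=100t_j$ to get a map $A_j$ with slope $\lambda_j$. Put $m_j=\psi_j\circ A_j\circ z_j$.
\end{itemize}
Note that $|\lambda_j|t_j\lesssim1$. In the coordinate $z_j$, the map $\Theta\circ m_j$ is within $O(\delta)$ of the identity, and its differential is within $O(\delta|\lambda_j|)$ of multiplication by $\lambda_j$. We claim that on $B_i\cap B_j$, in this coordinate,
\begin{equation}\label{compat}
|\Theta\circ m_i-\Theta\circ m_j|+t_j|d(\Theta\circ m_i)-d(\Theta\circ m_j)|\lesssim\delta|\lambda_j|t_j .
\end{equation}

For intersecting balls, $9/11\le t_i/t_j\le11/9$. If one of the balls is of the first kind, then $t_i,t_j\gtrsim1$. Both maps are then $\id+O(\delta)$ in $C^1$, and (\ref{compat}) follows.

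Otherwise put $r=100t_j$, $\phi=z_j\circ z_i^{-1}$ and $\phi'=\psi_j^{-1}\circ\psi_i$. The holomorphic maps $\phi$ and $\phi'$ differ by $O(\delta)$ on a disc of radius $\gtrsim1$. In the chart $(z_j,\psi_j)$ the map $m_i$ becomes $g=\phi'\circ A_i\circ\phi^{-1}$, which we consider for $|z_j|<r/2$. Write $\nu=\phi_{zz}/\phi_z$ and $\nu'=\phi'_{zz}/\phi'_z$. Then
$$\phi_z\cdot(g_{zz}/g_z)\circ\phi=\lambda_i\,\nu'\circ A_i-\nu .$$
Therefore
$$r|g_{zz}/g_z|\lesssim r|\lambda_i|\delta+r|\lambda_i-1|+r\sup|A_i-\id|\lesssim\delta.$$
So $g$ is within $O(\delta|\lambda_i|r)$ of an affine map whose slope has modulus $\asymp|\lambda_i|$.

By the choice of $\theta$, there is a ball of radius $\gtrsim r$ on which Lemma \ref{affine} applies in both charts. On it, $g-A_j=O(\delta(|\lambda_i|+|\lambda_j|)r)$. Comparing the two affine maps, we find that $|\lambda_i|\asymp|\lambda_j|$ and that $g-A_j=O(\delta|\lambda_j|r)$ for all $|z_j|<r/2$. The Cauchy estimates now give (\ref{compat}).

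We make two changes to the family $(m_j,\kappa_j)$.

First, extend the inclusion $\overline Z\subset S'$ to a smooth map $F_0$ on a neighbourhood of $\overline Z$ in $S$. As $t_j\to0$, the map $F_0$ differs on $|z_j|<100t_j$ from a complex affine map by $o(t_j)$, and its differential differs by $o(1)$. The slopes of these affine maps stay away from $0$ and $\infty$. By Lemma \ref{affine}, $F_0$ agrees with $m_j$ up to $O(\delta|\lambda_j|t_j)$ on a ball of radius $\gtrsim t_j$. So we may replace $m_j$ by $F_0$ whenever $t_j$ is below some positive number, which depends on $X'$, without affecting the estimates above.

Second, adjoin the conjugate family $(\tau\circ m_j\circ\tau,\ \kappa_j\circ\tau)$ and halve all the weights. The conjugate family has the same properties, so (\ref{compat}) holds for the enlarged family.

For $q\in\operatorname{int}X$, define $F(q)\in S'$ by requiring $\Theta(F(q))$ to be the Riemannian centre of mass \cite{Kar} of the points $\Theta(m_j(q))$ with weights $\kappa_j(q)$. On $\overline Z$ let $F$ be the inclusion. Then $F$ commutes with $\tau$. On both sides of $\partial X$, near it, $F$ is the average of $F_0$ and $\tau\circ F_0\circ\tau$. So $F$ is smooth on $S$.

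The centre of mass is a smooth function of the points and weights, and it agrees with the weighted mean in coordinates to first order. Hence (\ref{compat}) and the bound on $d\kappa_j$ give
$$d(\Theta\circ F)=d(\Theta\circ m_j)+O(\delta|\lambda_j|)\quad\text{on }B_j .$$
So $F$ is an orientation-preserving local diffeomorphism with $K_F=1+O(\delta)$.

The map $\Theta\circ F$ is within $O(\delta)$ of the identity. On $X$ this holds by construction, and on $Z$ it follows from Lemma \ref{affine} and Proposition \ref{interior}. So $\Theta\circ F$ has degree one on each component, and $F:S\to S'$ is a diffeomorphism. It is the identity on $\overline Z$, so it maps $X$ onto $X'$. Theorems \ref{sym} and \ref{main} are proved.

\section{Optimality of the estimates}\label{sharp}

Let $M_T$ be the M\"obius band obtained from $[0,T]\times\mathbb R/2\pi\mathbb Z$ by identifying $(T,\varphi)$ with $(T,\varphi+\pi)$. Its double cover is a cylinder of length $2T$, so $L=2T$. On $e^{in\varphi}$, $n\ne0$, its DN map $\Lambda_T$ has the eigenvalue $|n|\tanh|n|T$ for even $n$ and $|n|\coth|n|T$ for odd $n$. The DN map $\Lambda_\infty$ of the unit disc has the eigenvalue $|n|$.

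\begin{prop}
{\rm a)} As $T'\to T$, the ratio $d_T(M_T,M_{T'})/\delta(\Lambda_T,\Lambda_{T'})$ tends to $(\sinh L)/(2L)$.

{\rm b)} We have $\delta(\Lambda_T,\Lambda_\infty)=\log\coth(L/2)\sim2e^{-L}$ as $L\to\infty$.

{\rm c)} There are M\"obius bands $M'$ with $L(M')=L$ and $\delta(\Lambda_T,\Lambda')\le2\log\coth(L/2)$ for which $d_T(M_T,M')$ is arbitrarily large.

{\rm d)} For $T\ge1$, the ratio $d_{op}/d_T$ is unbounded in every neighbourhood of $M_T$.
\end{prop}

By a), the factor in (\ref{est}) must grow exponentially in $L$. By b) and c), the threshold for $\delta$ must decay exponentially, even if the surfaces are known to be diffeomorphic and to have the same $L$. Taking the disc as $M$ in b) shows that the hypothesis $\chi(M')\ge\chi(M)$ cannot be dropped. By d), the lower bound stated with $d_{op}$ in the arXiv version of \cite[Proposition 5.4]{K} has to be read in the energy norm. The argument given there controls the quadratic form of $\Lambda'-\Lambda$.

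\begin{proof}
The derivative of $\log\coth nT$ is $-2n/\sinh2nT$, and its modulus is largest for $n=1$. Hence $\delta(\Lambda_T,\Lambda_{T'})=|\log\coth T-\log\coth T'|$, also for $T'=\infty$. By Gr\"otzsch's inequality, $d_T(M_T,M_{T'})=\frac12|\log(T'/T)|$. This proves a) and b).

c) Reattach $M_T$ to $\Gamma$ by a M\"obius transformation of the circle, and change the metric conformally to restore $dl$. The energy form of the disc is M\"obius invariant, so b) gives the bound on $\delta$. The self-maps of $M_T$ with a given bound on the dilatation are equicontinuous on $\Gamma$, whereas the M\"obius transformations are not. So $d_T$ is unbounded.

d) Let $0\le\zeta\le1$ be a non-zero smooth function supported in $(1,2)$. Put $n_j=4^j$ and
$$v(t,\varphi)=\sum_{j=1}^J\zeta(n_jt)\cos((n_j+1)\varphi).$$
The summands have disjoint supports, so $|v|\le1$. The metric $e^{-\epsilon v}dt^2+e^{\epsilon v}d\varphi^2$ is therefore at Teichm\"uller distance at most $\epsilon/2$ from $M_T$. Let $\Lambda^\epsilon$ be its DN map.

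The harmonic extension of $e^{in\varphi}$ into $M_T$ is $U_n(t)e^{in\varphi}$, where $U_n$ is positive and decreasing on $[0,T)$. For even $n$ we have $U_n\ge e^{-nt}$. The first variation of the energy gives, for $n=n_j$,
$$\frac d{d\epsilon}\Big|_{\epsilon=0}\int_\Gamma(\Lambda^\epsilon e^{i\varphi})\,e^{in\varphi}d\varphi
=\pi\int\zeta(nt)\big(\partial_tU_1\,\partial_tU_n+nU_1U_n\big)\,dt\ge c,$$
with $c>0$ independent of $j$ and $J$. By Bessel's inequality, $\liminf_{\epsilon\to0}d_{op}/\epsilon\ge c\sqrt J$. Since $J$ is arbitrary, d) follows.
\end{proof}

\section{Generalizations}

Let $\Gamma$ now be a non-empty finite union of disjoint components and closed arcs of $\partial M$, and suppose that $M'$ has the same $\Gamma$. Let $X$ be the orientable double cover of $M$ with the two preimages of each point of $\overline{\partial M\setminus\Gamma}$ identified. Near an end of an arc we use the square root of a half-plane coordinate on $M$. Then $(X,\tau)$ is a pair, and $\chi(X)$ equals $2\chi(M)$ minus the number of arcs.

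The oriented boundaries of $X$ and $X'$ are identified smoothly. Indeed, a change of parameter $s\mapsto h(s)$ at an end $s=0$ of an arc lifts to the smooth map $t\mapsto t\sqrt{h(t^2)/t^2}$. In the definition of $d_T$ we now allow quasiconformal maps that fail to be smooth at the ends of the arcs.

\begin{theorem}
Theorem \ref{main} holds, with $L=L(X)$ and $C=C(\chi(X))$, for the DN maps on $\Gamma$ in each of the following cases:

{\rm a)} the rest of the boundary is insulated, that is, carries the zero Neumann condition;

{\rm b)} the rest of the boundary is grounded, that is, carries the zero Dirichlet condition, and $M,M'$ are oriented so as to induce the same orientation on $\Gamma$.

In case {\rm b)}, $\delta$ is the least number for which $e^{-\delta}\Lambda\le\Lambda'\le e^\delta\Lambda$.
\end{theorem}
\begin{proof}
In case a), the solutions of the mixed problem are the even harmonic functions on $X$, so Theorem \ref{sym} applies.

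In case b), $X$ consists of $M$ and its mirror image, and the solutions are the odd harmonic functions on $X$. Theorem \ref{sym} remains true when (\ref{QQ}) is assumed for odd functions instead of even ones. To see this, interchange the two parities in Lemma \ref{transfer}. Then replace $w+w\circ\tau$ by $w-w\circ\tau$, and $v_a+v_a\circ\tau$ by $v_a-v_a\circ\tau$. This changes only the sign of the terms containing $\tau^*$ in $du$ and $\gamma_a$.

In both cases $F$ descends to a map from $X/\tau=M$ to $X'/\tau=M'$. The lower bound again follows from the Dirichlet principle.
\end{proof}

For these problems \cite[Section 6]{K} gives the exponents $1/3$ and $1/2$, respectively. We do not treat non-orientable surfaces with a grounded part of the boundary.

\end{document}
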